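\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}_c}
\newcommand{\ov}{\overline}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title[Averaging at any order without the crossing hypothesis]
{Averaging theory at any order for discontinuous piecewise differential systems with tangencies, corners and sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
The known averaging theorems of arbitrary order for discontinuous piecewise differential systems require the unperturbed periodic orbits to cross the set of discontinuity transversally, at smooth points. We remove this requirement, in any dimension and for a possibly discontinuous unperturbed system. If the set of discontinuity is in general position and satisfies a nonresonance condition, then the first nonvanishing averaged function extends continuously to the noncrossing orbits, and its Brouwer degree detects periodic Filippov solutions. For a smooth unperturbed system the nonresonance condition is generic, and in dimension at least two it is also necessary.

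\smallskip

\noindent{\bf Mathematics Subject Classification} 34C29 $\cdot$ 34C25 $\cdot$ 34A36 $\cdot$ 37G15

\section{Introduction and statement of the main results}

A basic problem in the qualitative theory of differential equations is to decide which members of a family of periodic orbits survive a perturbation. The averaging method reduces it to finding the zeros of a function. For discontinuous systems, the reduction at higher order has relied on the smoothness of the Poincar\'e map. That smoothness is lost when an orbit is tangent to the set of discontinuity, or passes through a point where more than two zones meet. Near such an orbit the perturbed solutions may slide, and they need not be unique. In this paper we study when the method remains valid there.

We first recall the known results. Then we describe our class of systems and state the main theorems.

\subsection{Background on the averaging theory}

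Consider the $T$-periodic system
\begin{equation}\label{sys}
x'=F(t,x,\e)=\sum_{i=0}^k\e^iF_i(t,x)+\e^{k+1}R(t,x,\e),\qquad x\in\R^d.
\end{equation}
Suppose that the solutions $\f(t,z)$, $\f(0,z)=z$, of the {\it unperturbed system} $x'=F_0(t,x)$ are $T$-periodic. Wherever the time-$T$ map is smooth, its expansion
\begin{equation}\label{mel}
x(T,z,\e)=z+\e f_1(z)+\cdots+\e^kf_k(z)+\CO(\e^{k+1})
\end{equation}
defines the {\it averaged functions} $f_i$, also called Melnikov functions. For smooth systems, the simple zeros of the first nonvanishing $f_l$ give periodic solutions, and so do its isolated zeros of nonzero index; see \cite{BL,LNT,SVM}.

For discontinuous systems, results of first and second order were obtained in \cite{LMN,LNT2}. Llibre, Novaes and Rodrigues \cite[Theorem 1]{LNR} proved the statement on simple zeros at every order when the discontinuities lie on hyperplanes $t=\alpha_j$. They treated lower dimensional families of periodic orbits in \cite{LNR2}. Discontinuities on disjoint graphs $t=\theta_j(x)$, with $F_0=0$, were handled at second order in \cite{BBLN}, and at every order by Andrade, Cespedes, Cruz and Novaes \cite{ACCN}. This is also the setting of the recent work \cite{CNR}. Chen, Li and Llibre \cite{CLL} developed a theory of arbitrary order for autonomous systems with two zones. All these results of arbitrary order concern crossing orbits.

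Sliding is allowed in the first order averaging of differential inclusions, surveyed in \cite{KPS}. The degree theorems of \cite{N,NS} need very little regularity, but they do need continuity in $x$.

\subsection{A class of discontinuous piecewise smooth systems}

Throughout, smooth means $C^\infty$. Let $\s^1=\R/T\mathbb{Z}$, let $M\subset\s^1\times\R^d$ be open, and put $D=\{z:(0,z)\in M\}$. The {\it set of discontinuity} $\Sigma=\Sigma_1\cup\dots\cup\Sigma_n$ is a union of smooth hypersurfaces, closed in $M$, with normal crossings. That is, the hypersurfaces through a point $p$ have local equations $h_1=0,\dots,h_m=0$ with independent differentials. The {\it zones at $p$} are the $2^m$ closed sets $U=\{\sigma_1h_1\ge0,\dots,\sigma_mh_m\ge0\}$, $\sigma_j=\pm1$, in a small neighborhood of $p$.

A function $g$ on $M\setminus\Sigma$ is {\it piecewise smooth} if, in the interior of each zone $U$ at each point $p$, it agrees with a function $g_U$ that is smooth near $p$. We write $\PC$ for the piecewise smooth functions that extend continuously to $M$. They are locally Lipschitz. We assume that the $F_i$ and $R$ are piecewise smooth, with $R_U$ smooth in $(t,x,\e)$.

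Solutions are taken in the sense of Filippov. They are the absolutely continuous curves with $x'(t)\in\CF_\e(t,x(t))$ almost everywhere, where $\CF_\e(p)$ is the convex hull of the vectors $F_U(p,\e)$, $U$ a zone at $p$. We shall use the following compactness property \cite[\S7]{F}.

\begin{itemize}
\item[(C)] Let $x_\nu$ be absolutely continuous curves with graphs in a compact subset of $M$, and let $\delta_\nu\to0$. Suppose that almost everywhere $x_\nu'(t)$ is within $\delta_\nu$ of the convex hull of the values of $\CF_\e$ on the $\delta_\nu$-ball around $(t,x_\nu(t))$. Then a subsequence converges uniformly to a solution.
\end{itemize}

Let $X=\p_t+F_0\cdot\p_x$ be the unperturbed vector field. The word {\it orbit} always refers to $X$. Our first two hypotheses are the following.

\begin{itemize}
\item[(H1)] Exactly one unperturbed solution passes through each point of $M$. It is $T$-periodic, and its orbit meets $\Sigma$ in finitely many points.
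\item[(H2)] If $X_Uh_j(p)=0$ for a zone $U$ at $p\in\Sigma$, then $h_1,\dots,h_m,X_Uh_j$ have independent differentials at $p$. If also $X_U^2h_j(p)=0$, the same holds with $X_U^2h_j$ added to the list.
\end{itemize}

By (H1) and (C), solutions of \eqref{sys} with $(x(0),\e)\to(z,0)$ converge to $\f(\cdot,z)$ uniformly on $[0,T]$. Moreover $(t,z)\mapsto(t,\f(t,z))$ is a homeomorphism from $\s^1\times D$ onto $M$. We denote its inverse by $(t,\Pi(t,x))$.

A point $p\in\Sigma$ is a {\it crossing point} if $m=1$ and $X_Uh_1(p)\ne0$ for both zones. The other points of $\Sigma$ are {\it singular}, and they form a closed set $\Gamma$. A singular point is
\begin{itemize}
\item a {\it fold} if $m=1$ and $X_Uh_1(p)=0\neq X_U^2h_1(p)$ for both zones;
\item a {\it corner} if $m=2$ and $X_Uh_j(p)\ne0$ for all $U$ and $j$.
\end{itemize}
Folds and corners are the {\it simple} singular points. Let $B$ be a small neighborhood of such a point $p$. The {\it shadow} of $p$ is the germ at $\Pi(p)$ of $\Pi(\Sigma\cap B)$ if $p$ is a fold, and of $\Pi(\Gamma\cap B)$ if $p$ is a corner. So a fold casts a half-space and a corner casts a hypersurface. The nonresonance hypothesis is:

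\begin{itemize}
\item[(H3)] Distinct simple singular points have distinct shadows.
\end{itemize}

These hypotheses do not involve the perturbation. They allow contacts of higher order, tangencies at intersections, and orbits with several singular points. Hypothesis (H3) only excludes a whole hypersurface of orbits having two corners, or two folds facing the same way.

\subsection{Main results}

We choose the origin of time so that $F_0$ is smooth near $\{0\}\times D$ and $\Sigma$ contains no open piece of $\{0\}\times D$. This is always possible if $F_0$ is smooth. In general it is possible after restricting to an invariant neighborhood of any given orbit.

An orbit is {\it regular} if it misses $\Gamma$. Let $D_0$ be the set of $z\in D$ such that $(0,z)\notin\Sigma$ and the orbit of $(0,z)$ is regular. This set is open, and it is dense by Lemma \ref{thin} below. The time-$T$ map is smooth near $D_0\times\{\e=0\}$, so \eqref{mel} defines the averaged functions on $D_0$. They are the functions of \cite{ACCN,LNR} in the settings of those papers.

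\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, and that $f_1=\dots=f_{l-1}=0$ on $D_0$ for some $l\in\{1,\dots,k\}$.
\begin{itemize}
\item[(a)] The function $f_l$ extends continuously to $D$, by formula \eqref{formula} below.
\item[(b)] Let $V$ be open and bounded, with $\ov V\subset D$, $f_l\neq0$ on $\p V$, and $\deg(f_l,V,0)\ne0$. Then for $|\e|\neq0$ sufficiently small system \eqref{sys} has a $T$-periodic solution $x(t,\e)$ with $x(0,\e)\in V$. If $z^*$ is the only zero of $f_l$ in $V$, it can be chosen so that $x(t,\e)\to\f(t,z^*)$ uniformly as $\e\to0$.
\item[(c)] Suppose that $F_0$ is continuous, or that the $\Sigma_j$ are pairwise disjoint. Then all solutions, including the sliding ones, satisfy
\begin{equation}\label{disp}
x(T)-x(0)=\e^lf_l(x(0))+o(\e^l),
\end{equation}
uniformly for $x(0)$ in compact subsets of $D$. In particular, $T$-periodic solutions bifurcate only from zeros of $f_l$.
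\end{itemize}
\end{theorem}

For smooth pieces, \cite[Theorem 1]{LNR} and the existence statement of \cite{ACCN} are contained in the case $\Gamma=\emptyset$, where (H2) and (H3) are void. Under the crossing hypothesis a simple zero also gives uniqueness, which we do not claim here.

One would like to drop (H3). The next theorem shows that this is impossible. It is stated for $F_0=0$; any smooth $F_0$ reduces to this case by the change of variables $x=\f(t,z)$.

\begin{theorem}\label{sharp}
Let $F_0=0$ and $M=\s^1\times D$.
\begin{itemize}
\item[(a)] For $(h_1,\dots,h_n)$ in a residual subset of $C^\infty(M,\R^n)$, the sets $\Sigma_j=h_j^{-1}(0)$ are hypersurfaces with normal crossings and satisfy {\rm(H1)--(H3)}.
\item[(b)] Let $d\geq2$ and let $\Sigma$ satisfy {\rm(H1)} and {\rm(H2)}. Suppose that two distinct simple singular points on the orbit of $z^*$ have the same shadow. Let $l\ge2$ if they are folds, and $l\geq 3$ if they are corners. Then near that orbit there is a system \eqref{sys}, piecewise smooth with respect to $\Sigma$, with the following properties: $f_1=\dots=f_{l-1}=0$; the function $f_l$ extends smoothly and has a simple zero at $z^*$; and a fixed neighborhood of the orbit contains no $T$-periodic solution for any small $\e\ne0$.
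\end{itemize}
\end{theorem}

Thus, for smooth $F_0$ and $d\ge2$, and under (H1) and (H2), {\it the averaging theorem holds near every orbit, at every order and for every perturbation, if and only if {\rm(H3)} holds}. For nonsmooth $F_0$ we prove only the sufficiency. Hypothesis (H2) cannot be omitted either; see subsection \ref{quartic}.

The restriction $d\geq2$ is needed for an elementary reason. Let $d=1$, $[a,b]\subset D$, $a,b\in D_0$ and $f_l(a)f_l(b)<0$. For fixed small $\e\neq0$, the displacement of a fine mollification of \eqref{sys} has opposite signs at $a$ and $b$. So the mollified system has a periodic solution, and (C) gives one for \eqref{sys}.

In section \ref{averaged} we derive a recurrence for the averaged functions from a regularity property of the unperturbed flow. In section \ref{proofs} we prove that property and the two theorems. Section \ref{examples} contains examples.

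\section{The averaged functions}\label{averaged}

We expand first integrals in powers of $\e$, instead of solutions. For smooth systems this is the idea behind near-identity transformations \cite{SVM} and Fran\c{c}oise's algorithm \cite{Fr}. The obstacle here is that integration along orbits usually creates singularities, such as square roots, along every orbit through $\Gamma$. The next result says that periodicity and (H3) rule them out. It is proved in subsection \ref{regularity}.

\begin{proposition}\label{rigid}
Under {\rm(H1)--(H3)} we have $\Pi\in\PC$, and $\det D_x\Pi_U>0$ on every zone $U$.
\end{proposition}

\begin{lemma}\label{homol}
Assume {\rm(H1)--(H3)}. If $g$ is piecewise smooth and $\int_0^Tg(t,\f(t,z))\,dt=0$ for all $z\in D$, then $Xu=g$ for some $u\in\PC$.
\end{lemma}

\begin{proof}
We may take $g$ scalar. Each point of $D$ has a neighborhood $B$ such that, for some $t_0$, the section $\{t=t_0\}$ of $\Pi^{-1}(B)$ misses $\Sigma$. On $\Pi^{-1}(B)\times\R$ consider the system $x'=F_0$, $v'=g$, with set of discontinuity $\Sigma\times\R$ and origin of time $t_0$. It satisfies (H1) because $g$ has zero mean. It inherits (H2). It inherits (H3) too, since its shadows are, up to a homeomorphism, products of the original ones with a line.

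The last component of its map $\Pi$ is $v-u_B(t,x)$, where $u_B$ is the integral of $g$ along the orbit from time $t_0$. By Proposition \ref{rigid}, $u_B\in\PC$, and clearly $Xu_B=g$. Take $u=\sum(\chi_B\circ\Pi)\,u_B$, where $\{\chi_B\}$ is a smooth partition of unity on $D$ subordinate to these neighborhoods.
\end{proof}

Consider the recurrence
\begin{equation}\label{rec}
\Phi_0=\Pi,\qquad G_i=\sum_{j=1}^iD_x\Phi_{i-j}\,F_j,\qquad X\Phi_i=-G_i,
\end{equation}
where derivatives are taken inside the zones. Suppose that $\Phi_0,\dots,\Phi_{l-1}\in\PC$ solve it, and put $\Phi=\sum_{i<l}\e^i\Phi_i$. Comparing powers of $\e$ we get, in each zone and uniformly on compact sets,
\begin{equation}\label{almost}
w_U:=\p_t\Phi_U+D_x\Phi_U\,F_U=\e^l(G_l)_U+\CO(\e^{l+1}).
\end{equation}
Given $C>0$, we call a solution $x(t)$ on $[0,T]$ {\it $C$-slow} if $t\mapsto\Phi(t,x(t),\e)$ is Lipschitz with constant $C|\e|^l$.

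\begin{proposition}\label{form}
Under the hypotheses of Theorem \ref{main}, the recurrence \eqref{rec} has solutions $\Phi_0,\dots,\Phi_{l-1}\in\PC$, and for $z\in D_0$
\begin{equation}\label{formula}
f_l(z)=\int_0^TG_l(t,\f(t,z))\,dt.
\end{equation}
The right hand side is continuous on $D$. With $f_l$ so extended, and for each fixed $C$, the $C$-slow solutions satisfy \eqref{disp} uniformly for $x(0)$ in compact subsets of $D$.
\end{proposition}

\begin{proof}
We use induction on $l$. For $l=1$ we have $\Phi_0\in\PC$ by Proposition \ref{rigid}. For $l>1$, the statement for $l-1$ and the density of $D_0$ show that $G_{l-1}$ has zero mean on every orbit. So Lemma \ref{homol} provides $\Phi_{l-1}$.

Denote the integral in \eqref{formula} by $g_l(z)$. The function $G_l$ is locally bounded and is continuous off $\Sigma$. Hence $g_l$ is continuous, by (H1) and dominated convergence.

Let $x_\nu$ be $C$-slow solutions with $0\neq\e_\nu\to0$ and $x_\nu(0)\to z\in D$. Put $y_\nu(t)=\Phi(t,x_\nu(t),\e_\nu)$. Since $x_\nu\to\f(\cdot,z)$ uniformly, \eqref{almost} gives $\e_\nu^{-l}y_\nu'(t)\to G_l(t,\f(t,z))$ for all but finitely many $t$. These functions are bounded by $C$, so
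\[
\e_\nu^{-l}\big(y_\nu(T)-y_\nu(0)\big)\to g_l(z).
\]
Now $\Phi(T,\cdot,\e)=\Phi(0,\cdot,\e)$ differs from the identity by a map with local Lipschitz constant $\CO(\e)$. Therefore $\e_\nu^{-l}(x_\nu(T)-x_\nu(0))\to g_l(z)$. This proves \eqref{disp} for $C$-slow solutions, with $g_l$ in place of $f_l$.

For $z\in D_0$ and small $\e$, the solution starting at $z$ meets $\Sigma$ finitely many times. By \eqref{almost} it is $C$-slow, with $C$ independent of $\e$. Hence $g_l=f_l$ on $D_0$.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Regularity of the unperturbed flow}\label{regularity}

We first show that the passage near a typical simple singular point is smooth. Then we transport derivatives along orbits to reach the remaining singular points.

Call a set {\it $a$-thin} if it is covered by countably many smooth images of manifolds of dimension at most $a$. For $a<0$ this means that it is empty. Let $\Gamma_s$ be the set of simple singular points.

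\begin{lemma}\label{thin}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(a)] At a point with $m=1$, the two numbers $X_Uh_1$ have the same sign or both vanish.
\item[(b)] $\Gamma_s$ is a $(d-1)$-dimensional submanifold, open in $\Gamma$, and $\Gamma\setminus\Gamma_s$ is $(d-2)$-thin.
\item[(c)] Let $Y\subset\Gamma$ be $a$-thin, and let $Y^*$ be the set of points of $M\setminus\Sigma$ whose forward orbit first meets $\Gamma$ in $Y$. Then $Y^*$ is $(a+1)$-thin, and each section $Y^*\cap\{t=c\}$ is $a$-thin.
\end{itemize}
In particular, the regular orbits are dense in $M$, and $D_0$ is dense in $D$.
\end{lemma}

\begin{proof}
(a) Opposite signs would produce a sliding solution, contrary to (H1). If exactly one of the numbers vanished, it would change sign along $\Sigma$ by (H2), and there would be opposite signs nearby.

(b) Near a fold $\Gamma=\{h_1=X_Uh_1=0\}$, and near a corner $\Gamma=\{h_1=h_2=0\}$. At any other singular point, one of the triples $(h_1,h_2,h_3)$, $(h_1,h_2,X_Uh_j)$, $(h_1,X_Uh_1,X_U^2h_1)$ vanishes. In every case the differentials are independent.

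(c) Just before reaching $Y$, an orbit follows one of countably many smooth local fields $X_U$. Its position at a slightly earlier rational time is therefore in an $a$-thin subset of $M\setminus\Sigma$. From there back to the point of $Y^*$ the orbit meets $\Sigma$ only at crossing points. Along such arcs the flow is locally a smooth function of the starting point and of the time.
\end{proof}

For $p\in\Gamma_s$ take small sections $S^-$ and $S^+$ of the form $t=\mathrm{const}$, centered on the orbit of $p$ slightly before and slightly after $p$. Let $\psi_p:S^-\to S^+$ be the transition map. It is a germ of homeomorphism. We call $p$ {\it good} if $\psi_p$ is a diffeomorphism.

\begin{lemma}\label{local}
Assume {\rm(H1)} and {\rm(H2)}, and let $p\in\Gamma_s$. The orbits through the points of $\Gamma$ near $p$ meet $\Sigma$ only once between $S^-$ and $S^+$, and they carry $\Gamma$ diffeomorphically onto hypersurfaces $Z^\pm\subset S^\pm$. Moreover:
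\begin{itemize}
\item[(a)] If $p$ is a corner, the restriction of $\psi_p$ to each closed side of $Z^-$ extends to a diffeomorphism.
\item[(b)] If $p$ is a fold, the orbits meeting $\Sigma$ near $p$ fill one closed side of $Z^-$, the inner side. The restriction of $\psi_p$ to the other closed side extends to a diffeomorphism. If its restriction to the inner side extends to a smooth map, then $p$ is good.
\item[(c)] If $p$ is good, the projection $y$ of a neighborhood of $p$ onto $S^-$ along orbits belongs to $\PC$, and every $D_xy_U(p)$ is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be a corner. Each of the four zones has two faces, and each face is either an entry or an exit for the orbits. By Lemma \ref{thin}(a), an exit of one zone is an entry of its neighbor. An orbit arrives at $\Gamma$ through a zone exactly when that zone has two exits. It leaves $\Gamma$ through a zone exactly when that zone has two entries. By (H1) there is exactly one zone of each kind, say $U_{\rm in}$ and $U_{\rm out}$. Their flows give $Z^\pm$.

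In each of the other two zones the flow maps the entry face diffeomorphically onto the exit face. The two closed sides of $Z^-$ flow diffeomorphically onto the two faces of $U_{\rm in}$. From there they go around $\Gamma$ in opposite directions to the two faces of $U_{\rm out}$, and then to the two closed sides of $Z^+$. This proves (a). It also shows that $y$ extends to a smooth submersion on each zone other than $U_{\rm out}$. On $U_{\rm out}$ the map $y$ is the projection onto $S^+$ followed by $\psi_p^{-1}$. Since the kernel of $dy_U$ is spanned by $X_U=(1,(F_0)_U)$, we get (c).

Now let $p$ be a fold. Write $h=h_1$, and let $X_\pm$ be the field of the zone $\{\pm h\ge0\}$. If $X_+^2h>0>X_-^2h$, two solutions pass through $p$. If $X_+^2h<0<X_-^2h$, no solution can leave $p$ through the interior of a zone. Both cases contradict (H1), so we may assume that $X_\pm^2h>0$.

We use the involutions of the two folds, as in \cite{T}. By the flow box theorem and the Morse lemma with parameters, there are coordinates $(s^\pm,y^\pm)$ near $p$ with
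\[
X_\pm y^\pm=0,\qquad X_\pm s^\pm>0,\qquad h=(s^\pm)^2-y_1^\pm.
\]
Thus each $y^\pm|_\Sigma$ has the form $(s,r)\mapsto(s^2,r)$ in suitable coordinates on $\Sigma$, with $\Gamma=\{s=0\}$. Let $\iota$ be the smooth involution of $\Sigma$ that exchanges the two points on each orbit of $X_-$.

Use $y^+$ as a coordinate on both $S^-$ and $S^+$. Then $Z^\pm=\{y^+_1=0\}$, the inner side is $\{y_1^+\ge0\}$, and $\psi_p=\id$ on the other side. On the inner side $\psi_p$ is determined by
\begin{equation}\label{inv}
\psi_p\circ y^+=y^+\circ\iota\quad\text{on }\Sigma\cap\{s^+\le0\}.
\end{equation}
Suppose that this restriction has a smooth extension $\psi$. By \eqref{inv}, the map $\psi\circ y^+-y^+\circ\iota$ on $\Sigma$ is flat along $\Gamma$. Using this twice, together with $\iota^2=\id$, we find that $\psi\circ\psi-\id$ is flat along $Z^-$.

On $Z^-$ we have $\psi=\id$ and $\p_1\psi=(a,b)\in\R\times\R^{d-1}$ with $a\ge0$. The identity $(D\psi)^2=I$ forces $a=1$ and $b=0$. A first nonzero Taylor term $(y_1^+)^\nu c(r)$ of $\psi-\id$, with $\nu\geq2$, would give the term $2(y_1^+)^\nu c(r)$ in $\psi\circ\psi-\id$. So $\psi-\id$ is flat along $Z^-$. Hence $\psi_p$ is a diffeomorphism, and (b) is proved.

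Finally let the fold be good. In $\{h\ge0\}$ we have $y=y^+$ for $s^+\le0$, and $y=\psi_p^{-1}\circ y^+$ for $s^+\ge0$. On the common boundary $y_1^+\le0$, so the two expressions agree there to infinite order. Hence $y$ is smooth on $\{h\ge0\}$, and $y-y^+$ is flat along $\Gamma$.

The smooth map $y|_\Sigma$ is invariant under $\iota$. By Whitney's theorem \cite{W}, a smooth function of $(s,r)$ that is even in $s$ is a smooth function of $(s^2,r)$. So $y=\omega\circ y^-$ on $\Sigma$, and hence on $\{h\le0\}$, with $\omega$ smooth. The Jacobian of $y|_\Sigma$ is $2s^-\det D\omega$. It vanishes simply along $\Gamma$, because that of $y^+|_\Sigma$ does. Therefore $D\omega$ is invertible, and (c) follows.
\end{proof}

The next lemma is where (H3) enters.

\begin{lemma}\label{dense}
Under {\rm(H1)--(H3)} the good points are dense in $\Gamma_s$.
\end{lemma}

\begin{proof}
For $q\in\Gamma_s$ let $N(q)$ be the next singular point on its orbit, reached after a time $\tau(q)\in(0,T]$. By Lemma \ref{local}, $\tau$ is locally bounded away from zero. Since $\Gamma$ is closed, $\tau$ is lower semicontinuous. So its points of continuity form a residual subset of $\Gamma_s$. By Lemma \ref{thin}(b) and (c), the points $q$ with $N(q)\notin\Gamma_s$ correspond locally to a $(d-2)$-thin subset of the hypersurface $Z^+$. So they form a meager set.

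Let $\tau$ be continuous at $q$, with $N(q)\in\Gamma_s$. The flow from the section $S^+$ of $q$ to the section $S^-$ of $N(q)$ is a diffeomorphism. It maps the germ $Z^+$ of $q$ into the germ $Z^-$ of $N(q)$, and hence onto it. Thus, on an open dense set $O_1\subset\Gamma_s$, the function $\tau$ is continuous and $N$ is a local diffeomorphism into $\Gamma_s$. The sets $O_{i+1}=O_1\cap N^{-1}(O_i)$ are open and dense, so $\bigcap_i O_i$ is dense.

Take $q\in\bigcap_iO_i$. All the singular points on its orbit are simple, and the flow identifies all their hypersurfaces $Z^\pm$. By (H3) there is at most one corner among them, and each side of this hypersurface is the inner side of at most one fold.

The return map along the orbit is the identity. It is also a composition of the maps $\psi_p$ of these singular points and of diffeomorphisms. On the inner side of a given fold, all the other factors extend to diffeomorphisms, by Lemma \ref{local}(a) and (b). So the factor of this fold extends too, and the fold is good by Lemma \ref{local}(b). All the folds being good, the only possible remaining factor, that of the corner, is a diffeomorphism as well. In particular $q$ is good.
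\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Fix $r\geq1$. Denote by $j^ru$ the vector of partial derivatives of $u$ of order at most $r$. Let $q$ be a crossing point between zones $U$ and $W$. Let $\gamma_q$ be the germ of diffeomorphism at $q$ that fixes $\Sigma$ pointwise and carries $X_W$ to $X_U$. Define a matrix $A_{WU}(q)$ by
\[
j^r(u\circ\gamma_q)(q)=A_{WU}(q)\,j^ru(q)\quad\text{for all smooth }u.
\]
Then $A_{UW}=A_{WU}^{-1}$ and $t\circ\gamma_q=t$. If $u\in\PC$ satisfies $Xu=0$ near $q$, we may take for $u_U$ and $u_W$ the extensions of $u|_\Sigma$ invariant under $X_U$ and $X_W$. Then $u_W=u_U\circ\gamma_q$, so
\begin{equation}\label{jump}
j^ru_W(q)=A_{WU}(q)\,j^ru_U(q).
\end{equation}

\begin{claim}\label{c1}
Let $U,W$ be adjacent zones at any point $p\in\Sigma$. Then $A_{WU}$ extends smoothly to the closed face $U\cap W$. On each face of codimension two, the product of the four matrices around it is the identity.
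\end{claim}

Near a good point, apply \eqref{jump} to the map $y$ of Lemma \ref{local}(c). It shows that $\gamma_q$ has at $q$ the same $r$-jet as the fixed diffeomorphism $(t,y_U)^{-1}\circ(t,y_W)$. So $A_{WU}$ is bounded near good points, and at a good corner the product of the four limits is the identity.

Let $U\cap W\subset\{h_j=0\}$ and put $\kappa=X_Wh_j$. The flow of $X_W$ issuing from $\{h_j=0\}$ has, at time zero, a Jacobian equal to $\kappa$ times a nonvanishing function. By the formulae for the derivatives of an inverse map, each entry of $A_{WU}$ has the form $a/\kappa^\nu$ with $a$ smooth. This is smooth if $\kappa(p)\ne0$.

If $\kappa(p)=0$, then by (H2) the function $\kappa$ and the other $h_i$ are part of a coordinate system on $\{h_j=0\}$. By Lemmas \ref{thin}(b) and \ref{dense}, good folds are dense in $U\cap W\cap\{\kappa=0\}$. If $\nu\geq1$, boundedness near these folds forces $a$ to vanish on that set. So $a=\kappa\tilde a$ on the face, with $\tilde a$ smooth. Repeating this $\nu$ times gives the extension. The identity around a face of codimension two follows by continuity, because good corners are dense in that face. Claim \ref{c1} is proved.

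\begin{claim}\label{c2}
Near any $p\in M$ there are smooth invertible matrices $E_U$, one for each zone, such that $E_WA_{WU}=E_U$ on the common face of adjacent zones.
\end{claim}

Label each zone by the set $J\subset\{1,\dots,m\}$ of its positive signs. Put $E_\emptyset=I$ and use induction on $|J|$. For each $j\in J$, we must have $E_J=E_{J\setminus j}A_{J\setminus j,J}$ on the face $h_j=0$. Where $h_i=h_j=0$, with $i,j\in J$, this equals
\[
E_{J\setminus\{i,j\}}\,A_{J\setminus\{i,j\},J\setminus j}\,A_{J\setminus j,J},
\]
which is symmetric in $i$ and $j$ by Claim \ref{c1}. So the prescribed values define a function $E$ on the union of these faces. Take coordinates that include $h_1,\dots,h_m$, and let $P_I$ be the map setting $h_i=0$ for $i\in I$. Then
\[
E_J=\sum_{\emptyset\ne I\subset J}(-1)^{|I|+1}E\circ P_I
\]
is a smooth extension of $E$. It is invertible at $p$, hence near $p$. This proves Claim \ref{c2}.

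\smallskip

Let $M_0$ be the open dense set of points of $M\setminus\Sigma$ lying on regular orbits. The map $\Pi$ is smooth on $M_0$, and it belongs to $\PC$ near every regular orbit.

\begin{claim}\label{c3}
The function $j^r\Pi|_{M_0}$ is bounded near each point of $M$, and it has a limit at each point of $M\setminus\Sigma$.
\end{claim}

The commutator $[X_U,\p^\alpha]$ has order at most $|\alpha|$. So $X\Pi=0$ implies $X_U(j^r\Pi)=B_U\,j^r\Pi$, for a smooth matrix $B_U$. In a neighborhood given by Claim \ref{c2}, put $Q=E_U\,j^r\Pi_U$. By \eqref{jump}, $Q$ is continuous along regular orbits. Along them it solves
\begin{equation}\label{transport}
Q'=HQ,\qquad H=(X_UE_U+E_UB_U)E_U^{-1}.
\end{equation}
After shrinking the neighborhood $H$ is bounded, and it is continuous off $\Sigma$.

Let $q_\nu\in M_0$ tend to $q\in M$. Follow the orbit of $q$ from a point $q_0\notin\Sigma$ with small negative time. By our choice of the origin of time, $\Pi$ is smooth near $q_0$ and $\det D_x\Pi(q_0)>0$. Cut the arc from $q_0$ to $q$, at points off $\Sigma$, into finitely many arcs, each contained in one of the above neighborhoods.

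The orbits of $q_\nu$ converge uniformly to that of $q$, which meets $\Sigma$ finitely many times. So on each arc the coefficients of \eqref{transport} converge in $L^1$. By Gronwall's inequality the fundamental matrices converge uniformly to an invertible limit. Hence
\begin{equation}\label{limit}
Q(q_\nu)\to\Lambda\,j^r\Pi(q_0),
\end{equation}
where $\Lambda$ is invertible and does not depend on the sequence. This proves Claim \ref{c3}.

\smallskip

As $r$ is arbitrary, every derivative $\p^\alpha\Pi|_{M_0}$ extends to a continuous function $\Pi^\alpha$ on $M\setminus\Sigma$. By Lemma \ref{thin}, the set $(M\setminus\Sigma)\setminus M_0=\Gamma^*$ is $d$-thin. By Sard's theorem, almost every line parallel to the $i$th axis of the $(t,x)$-space meets it in a countable set. On a segment of such a line in $M\setminus\Sigma$, the continuous function $\Pi^\alpha$ has derivative $\Pi^{\alpha+e_i}$ outside a countable set, so it is a primitive of $\Pi^{\alpha+e_i}$. By continuity this holds on all such segments. Thus $\Pi$ is smooth on $M\setminus\Sigma$.

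Its derivatives are locally bounded in $M$, and each zone is an orthant in suitable coordinates. So $\Pi$ is smooth up to the boundary of each zone, and it extends smoothly beyond it \cite{S}. Hence $\Pi\in\PC$.

Finally, the argument giving \eqref{limit} applies to $\Pi-\Pi(q)$ with $r=1$. It shows that $d\Pi_U(q)$ has rank $d$ for every zone $U$ at $q$. Its kernel is spanned by $X_U$, so $D_x\Pi_U(q)$ is invertible. Along a regular orbit the determinant is positive near $t=0$, and at each crossing it is multiplied by $\det d\gamma_q=X_Uh_1/X_Wh_1>0$. By density it is positive everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Statement (a) is part of Proposition \ref{form}. For (b) we combine regularization with the Brouwer degree, as was done at first order in \cite{LNT2}. Here the regularization must be chosen so that its limits are slow solutions.

Let $K\subset M$ be a compact neighborhood of $\Pi^{-1}(\ov V)$. For $p\in K$ and a zone $U$ at $p$, let $L_U$ be the differential at $p$ of $(t,x)\mapsto(t,\Phi_U(t,x,\e))$. By Proposition \ref{rigid}, for small $\e$ the matrices $L_U$ and $L_U^{-1}$ are uniformly bounded and have positive determinant. By \eqref{almost},
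\begin{equation}\label{LF}
L_U(1,F_U)=(1,w_U),\qquad w_U=\CO(\e^l).
\end{equation}

\begin{lemma}\label{alg}
There is $C>0$ such that the following holds for all small $\e$. For each $p\in K$ and each convex combination $A$ of the differentials $d\Phi_U(p)$, there is $v\in\CF_\e(p)$ with $|A(1,v)|\le C|\e|^l$.
\end{lemma}

\begin{proof}
Let $L=\sum\lambda_UL_U$ be the corresponding combination of the $L_U$. Use coordinates at $p$ that begin with $h_1,\dots,h_m$. Since $\Phi$ is continuous, the $j$th column of $L_U$, for $j\le m$, depends only on the sign $\sigma_j$ of $U$. The other columns do not depend on $U$. So $L$ is unchanged if the probability $\lambda$ on $\{\pm1\}^m$ is replaced by the product of its marginals, and we make this replacement.

Minors are multilinear in the columns. Hence $\det L=\sum\lambda_U\det L_U\neq0$ and $\operatorname{adj}L=\sum\lambda_U\operatorname{adj}L_U$. Therefore
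\[
L^{-1}=\sum\mu_UL_U^{-1},\qquad\mu_U=\lambda_U\frac{\det L_U}{\det L}\geq0,\qquad\sum\mu_U=1.
\]
These identities do not depend on the coordinates. Take $v=\sum\mu_UF_U(p,\e)$. By \eqref{LF},
\[
L(1,v)=(1,0)+L\sum\mu_UL_U^{-1}(0,w_U)=(1,0)+\CO(\e^l).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $c=\min_{\p V}|f_l|$, and let $C$ be as in Lemma \ref{alg}. Fix $\e\ne0$ so small that all solutions starting in $\ov V$ stay in the interior of $K$ for $t\in[0,T]$, and that the $C$-slow ones satisfy
\begin{equation}\label{half}
\big|\e^{-l}(x(T)-x(0))-f_l(x(0))\big|\le c/2.
\end{equation}
This is possible by Proposition \ref{form}.

Let $\delta>0$. Each $p\in K$ is the center of a ball of radius less than $\delta$ in which, off $\Sigma$, the differential $d\Phi$ is within $\delta$ of one of the $d\Phi_U(p)$. Let $\Psi$ be a mollification of $\Phi$ on a scale much smaller than a Lebesgue number of this cover, with $|\Psi-\Phi|<\delta$ on $K$. For each $q\in K$ there is then $p\in K$, with $|p-q|<\delta$, such that $d\Psi(q)$ is within $\delta$ of a convex combination of the $d\Phi_U(p)$. Lemma \ref{alg} gives $v_q\in\CF_\e(p)$ such that
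\begin{equation}\label{sel}
|d\Psi\,(1,v_q)|<C|\e|^l+C'\delta
\end{equation}
at $q$, where $C'$ does not depend on $q$ or $\delta$.

This inequality persists in a ball around $q$ of radius less than $\delta$, and it is convex in $v_q$. Glue the vectors $v_q$ with a partition of unity. We obtain a smooth field $F^\delta$ near $K$ that satisfies \eqref{sel} in place of $v_q$. Each value $F^\delta(q)$ lies in the convex hull of the values of $\CF_\e$ on the $2\delta$-ball around $q$.

By (C), for small $\delta$ the solutions of $x'=F^\delta$ starting in $\ov V$ stay in $K$ up to time $T$. Moreover any sequence of them with $\delta\to0$ has a subsequence converging to a solution of \eqref{sys}. By \eqref{sel} this limit is $C$-slow. It follows from \eqref{half} that, for small $\delta$, the time-$T$ map $P^\delta$ of $F^\delta$ satisfies
\[
|\e^{-l}(P^\delta-\id)-f_l|<c\quad\text{on }\ov V.
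\]
So $\e^{-l}(P^\delta-\id)$ has the same nonzero degree as $f_l$, and $P^\delta$ has a fixed point in $V$.

Letting $\delta\to0$ along a subsequence, we get a $C$-slow $T$-periodic solution $x(t,\e)$ with $x(0,\e)\in\ov V$. By \eqref{half}, $x(0,\e)\notin\p V$. By Proposition \ref{form}, $f_l(x(0,\e))\to0$ as $\e\to0$, which gives the statement on convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $K$ now be a compact neighborhood of the orbits starting in the given compact set. By Proposition \ref{form}, it suffices to find $C$ such that all solutions in $K$ are $C$-slow for small $\e$.

First we check that for $\e=0$ every convex combination $\sum\lambda_UL_U^{-1}$ is invertible. If $F_0$ is continuous, then $d\gamma_q=I$ at crossing points. By \eqref{jump} and continuity, all the $L_U$ at a point then coincide. If the $\Sigma_j$ are disjoint, there are at most two matrices $L_U^{-1}$, and their difference has rank at most one. The determinant is then affine, hence positive, on the segment joining them. In both cases, by compactness, these combinations have uniformly bounded inverses for $p\in K$ and small $\e$.

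Let $x(t)$ be a solution and put $y(t)=\Phi(t,x(t),\e)$. Two absolutely continuous functions that agree on a set have the same derivative almost everywhere on it. So for almost every $t$ we have $L_U(1,x')=(1,y')$ for all zones $U$ at $(t,x(t))$. Subtracting \eqref{LF} gives
\[
(0,x'-F_U)=L_U^{-1}(0,y'-w_U).
\]
Write $x'=\sum\lambda_UF_U$ as a convex combination, and sum with these weights. We obtain
\[
\Big(\sum\lambda_UL_U^{-1}\Big)(0,y')=\sum\lambda_UL_U^{-1}(0,w_U)=\CO(\e^l).
\]
Hence $y'=\CO(\e^l)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{counter}

\begin{proof}[Proof of statement (a)]
We use the jet and multijet transversality theorems \cite[Chapter II]{GG}: for a residual set of maps, the jet or multijet is transversal to each member of a given finite family of submanifolds. Normal crossings and (H2) express transversality to coordinate subspaces of the $2$-jet space.

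The $d+2$ equations $h_j=\p_th_j=\dots=\p_t^{d+1}h_j=0$ generically have no solution in $M$, which has dimension $d+1$. Then the zeros of $h_j$ on each circle $\s^1\times\{z\}$ are isolated, and (H1) holds.

A singular point satisfies two equations, either $h_j=\p_th_j=0$ or $h_i=h_j=0$. So generically the pairs of distinct singular points with the same $x$ form a finite union of manifolds of dimension $2(d+1)-d-4=d-2$. Two simple points with the same shadow would give a $(d-1)$-dimensional manifold of such pairs. Hence (H3) holds.
\end{proof}

\begin{proof}[Proof of statement (b)]
After a shift of time, the two points occur at times $0<t_1<t_2<T$. Choose coordinates in which $z^*=0$ and the common shadow is $\{x_1\ge0\}$ for folds, or $\{x_1=0\}$ for corners. We work over a small ball around $0$, and write $a^+=\max(a,0)$.

Near $(t_i,0)$ there is a smooth function $s_i$, with $\p_ts_i>0$, such that the interior of one of the zones is
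\[
\Omega_i=\{s_i^2<x_1\}\ \text{ for folds},\qquad \Omega_i=\{0<s_i<x_1\}\ \text{ for corners}.
\]
Indeed, at a fold the Morse lemma with parameters gives $\pm h_1=s^2-c(x)x_1$ with $c>0$, and we take $s_i=s/\sqrt c$. At a corner the two hypersurfaces are graphs $t=\theta(x)$ and $t=\theta(x)+c(x)x_1$ with $c>0$, and we take $s_i=(t-\theta)/c$. Over a small ball, $\Omega_i$ lies in a short time interval around $t_i$.

Given a smooth function $\beta_i(x_1,\e)$, define the system during that interval by
\[
x'=\frac{\e\beta_i\,\p_ts_i}{1-\e\beta_i\,\p_{x_2}s_i}\,e_2\ \text{ in }\Omega_i,\qquad x'=0\ \text{ outside }\ov{\Omega_i}.
\]
Along every Filippov solution $x_1$ is constant, and $s_i$ increases near $\ov{\Omega_i}$. Inside $\Omega_i$ we have $dx_2/ds_i=\e\beta_i$. So the passage adds to $x_2$ exactly $2\e\beta_i\sqrt{x_1^+}$ for a fold, and $\e\beta_ix_1^+$ for a corner.

In other, disjoint, time intervals we can translate $x_1$, or multiply $x$ by $e^{\e^l}$. For this we use smooth fields multiplied by bump functions of $t$ with integral one.

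For folds we perform, in this order: the first passage with $\beta_1=-1/2$; the translation by $\e^{2l-2}$; the second passage with $\beta_2=1/2$; the translation by $-\e^{2l-2}$.

For corners we perform: the translation by $\e$; the first passage with $\beta_1=x_1-2\e$; the translation by $-2\e$; the second passage with $\beta_2=-x_1-2\e$; the translation by $\e$.

In both cases we end with the multiplication by $e^{\e^l}$. The time-$T$ map is
\begin{equation}\label{P}
P(z,\e)=e^{\e^l}\big(z+b(z_1,\e)e_2\big),
\end{equation}
where, respectively,
\begin{align*}
b&=\e\Big(\sqrt{(z_1+\e^{2l-2})^+}-\sqrt{z_1^+}\Big),\\
b&=\e\big((z_1-\e)(z_1+\e)^+-(z_1+\e)(z_1-\e)^+\big).
\end{align*}
Fix $z_1\ne0$. The first function is $\CO(\e^{2l-1})=\CO(\e^{l+1})$, and the second vanishes for $|\e|<|z_1|$. Since $D_0\subset\{z_1\neq0\}$ near $0$, we get $f_1=\dots=f_{l-1}=0$ and $f_l(z)=z$.

On the other hand, a fixed point of \eqref{P} with $\e\neq0$ has
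\[
z_1=0,\qquad |z_2|=\frac{|b(0,\e)|}{|1-e^{-\e^l}|}.
\]
Here $|b(0,\e)|=|\e|^l$ for folds, and $|b(0,\e)|=|\e|^3\ge|\e|^l$ for corners. So $|z_2|\geq1/2$ for small $\e$, and a small ball around $0$ contains no fixed point.
\end{proof}

\section{Examples}\label{examples}

\subsection{Second order bifurcation from a tangent orbit}

Let $T=2\pi$ and $h=x_1-\cos t$. Let $a,b\in\R^d$, and let $\Lambda$ be an invertible matrix. Consider
\[
x'=\e\big(\sgn(h)\sin t\;a+\cos t\;b\big)+\e^2\Lambda(e_1-x)+\e^3R(t,x,\e),
\]
with any $R$ that is piecewise smooth with respect to $\Sigma=\{h=0\}$. The singular points are the folds $\{t=0,\,x_1=1\}$ and $\{t=\pi,\,x_1=-1\}$. They lie on different orbits, and (H1)--(H3) hold.

Here $f_1=0$, and \eqref{rec} is solved by $\Phi_1=-|h|\,a-\sin t\;b$. Therefore
\[
G_2=\Lambda(e_1-x)-\big(a_1\sin t+b_1\sgn(h)\cos t\big)a,
\]
and \eqref{formula} gives
\[
f_2(z)=2\pi\Lambda(e_1-z)+4b_1\sqrt{(1-z_1^2)^+}\;a.
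\]
The last term is bounded, so $f_2$ has degree $\pm1$ on large balls. By Theorem \ref{main} there is a $2\pi$-periodic solution for every small $\e\neq0$.

Suppose that $b_1(\Lambda^{-1}a)_1>0$. Then every zero of $f_2$ has $z_1\geq1$, so the only zero is $e_1$, and the periodic solutions converge to it. The orbit of $e_1$ is tangent to $\Sigma$, and $f_2$ is not Lipschitz there. The theorems for crossing orbits detect no periodic solution in this case.

If $\Sigma$ is replaced by $\{x_1=\cos2t\}$, the folds at $t=0$ and $t=\pi$ on the orbit of $e_1$ have the same shadow. By Theorem \ref{sharp}(b), for $d\geq2$ the averaging theorem fails for this set of discontinuity at every order $l\ge2$.

\subsection{A degenerate tangency}\label{quartic}

Let $d=2$, let $D$ be a small disc around $0$, let the period run over $t\in[-\pi,\pi]$, and take $\Sigma=\{x_1=t^4\}$. Hypothesis (H1) holds for $F_0=0$. Hypothesis (H3) is void, since no singular point is simple. Hypothesis (H2) fails.

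For $|t|\le1$ put $x_1'=\e^3$, and put $x_2'=\e t$ if $x_1>t^4$ and $x_2'=0$ otherwise. Complete the system by smooth translations of $x_1$, so that $x_1(t)=z_1+\e^3t$ on $[-1,1]$ and $x_1$ returns to $z_1$ afterwards. End with the multiplication by $e^{\e^3}$. The period map is \eqref{P} with $l=3$ and
\[
b(z_1,\e)=\e\int_{\{t\,:\,t^4<z_1+\e^3t\}}t\,dt.
\]
For fixed $z_1\neq0$ we have $b=\CO(\e^4)$, so $f_1=f_2=0$ and $f_3(z)=z$. But $|b(0,\e)|=|\e|^3/2$. As in subsection \ref{counter}, there is no $2\pi$-periodic solution near $0$. Hence (H2) cannot be omitted from Theorem \ref{main}.

\end{document}
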